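# Efficient estimation of time-varying memory when the spectrum is arbitrary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian process is observed through a slowly varying filter, such as one that changes its memory parameter over time. We show that the parameters of the filter can be estimated at rate $\sqrt T$, with the covariance matrix of the fully parametric theory, when the spectral measure of the process is completely unknown. Apart from a variance bound, the only requirement on this measure is that its absolutely continuous part be positive almost everywhere. We also construct confidence regions whose asymptotic coverage is uniform over all spectral measures satisfying the variance bound, and whose size is efficient under the positivity condition.

## 1. Introduction

Locally stationary processes describe series whose spectrum drifts slowly. They go back to Priestley (1965), and their asymptotic theory to Dahlhaus (1997). When such a series has long memory, a central question is whether its persistence changes, and by how much.

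Two kinds of answer are available. Palma and Olea (2010) describe the whole time-varying spectral density by finitely many parameters and estimate them at rate $\sqrt T$; see Chan and Palma (2020) for non-Gaussian data and Beran (2009) for a local parametric fit. These methods need a correct model for the short-run dynamics. Roueff and von Sachs (2011) assume only that the short-run factor is smooth. They estimate the local memory from low frequencies and obtain slower rates. Related work also restricts the spectrum. The stationarity test of Sen, Preuß and Dette (2016) needs a smooth density away from zero and memory below $1/4$. The white noise approximation of Butucea, Meister and Rohde (2024) concerns smooth spectra bounded away from zero and infinity.

This suggests that robustness to the spectrum must be paid for with precision. We prove that, for the time variation, it costs nothing. The time-invariant factor of the spectrum is treated as an unknown measure. It may have unknown poles and zeros, a nowhere continuous density and a dense set of spectral lines, and it may belong to a deterministic process. Our estimator still has the limiting covariance matrix found by Palma and Olea, and we show that this matrix is a lower bound for all estimators in their fractional model. To our knowledge, no earlier efficiency result for locally stationary processes dispenses with all regularity of the spectrum.

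The estimator is built on a time-by-frequency table of logarithms of local spectra. Such a table was introduced by Priestley and Subba Rao (1969), and regression on log-periodograms is due to Geweke and Porter-Hudak (1983). We estimate variances from independent groups, as Ibragimov and Müller (2010) do, with frequency bands as the groups. The new part is an analysis of the table for an arbitrary spectral measure. The bias is removed by stationarity alone, the variance is controlled by the Hardy–Littlewood maximal function, and its limit is found by Lebesgue differentiation.

Section 2 defines the model and the estimator and states the results. Section 3 proves them, Section 4 discusses their limits, and the Appendix proves four lemmas.

## 2. Definitions and main results

### 2.1. Locally stationary processes with an arbitrary spectrum

Let $X_t=\int e^{i\lambda t}\,dZ(\lambda)$ be a real, centered, stationary Gaussian process with spectral measure $F$ on $(-\pi,\pi]$. Write $g$ for the density of the absolutely continuous part of $F$. We observe

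$$
Y_t=\mu(t/T)+\int_{-\pi}^{\pi}A_\theta(t/T,\lambda)e^{i\lambda t}\,dZ(\lambda),\qquad t=1,\dots,T, \tag{1}
$$

where $A_\theta=\exp(\theta'a)$ and $\theta\in\mathbb R^p$. The function $a(u,\lambda)\in\mathbb C^p$ is known and $2\pi$-periodic in $\lambda$, with $a(u,-\lambda)=\overline{a(u,\lambda)}$ and $a(u,0)=0$. The trend $\mu$ and the measure $F$ are unknown. Put

$$
\psi=2\operatorname{Re}a,\qquad \Gamma=\frac1{4\pi}\int_0^1\!\!\int_{-\pi}^{\pi}\psi\psi'\,d\lambda\,du,\qquad \Lambda(\lambda)=1+\log\frac{\pi}{|\lambda|}.
$$

Since $\psi=\nabla_\theta\log|A_\theta|^2$, the matrix $\Gamma$ is the one in Theorem 2.2 of Palma and Olea (2010).

The leading case is

$$
Y_t=\mu(t/T)+\sigma(t/T)(1-B)^{-\delta(t/T)}X_t, \tag{2}
$$

where $B$ is the backshift operator and $\delta$ and $\log\sigma$ are linear in $\theta$. If $X$ has memory parameter $d_0$, then $Y$ has local memory $d_0+\delta(u)$.

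### 2.2. Estimation

Fix $j_0\ge5$ and integers $J=J_T\to\infty$ with $J\le\log T$. For each *resolution* $j\in\{j_0,\dots,J\}$ put

$$
N=\lfloor T/j\rfloor,\qquad m=j^3,\qquad \Delta=\frac{2\pi m}{N},\qquad v=\frac{\Delta}{2\pi j}.
$$

Dependence on $j$ is often left out of the notation.

**Time blocks.** Block $k\in\{1,\dots,j\}$ is $\{(k-1)N<t\le kN\}$, and $u_k=(k-\frac12)N/T$. Fix a smooth $h:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The taper of block $k$ is $w_k(t)=h(jx)h(j-jx)$, where $x=t/N-k+1$.

**Bands and cells.** The *bands* are the intervals $O_r=(rT^{-3/4},(r+1)T^{-3/4}]$ contained in $[1/\log T,\pi)$. The *cells* are the intervals $I_b=(b\Delta,(b+1)\Delta]$, with midpoints $\lambda_b$. We retain only cells lying in a band at distance at least $T^{-3/4}/\log T$ from its ends. The *core* $I_b^0$ is $I_b$ shortened by $j^2/N$ at each end. For a finitely supported sequence $y$ define

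$$
\|y\|_b^2=\frac1{2\pi m}\int_{-\pi}^{\pi}\kappa_b(\omega)\Big|\sum_ty_te^{-i\omega t}\Big|^2d\omega,\qquad
\kappa_b(\omega)=\Big(1+\frac Nj\operatorname{dist}(\omega,I_b^0)\Big)^{-10}.
$$

Distances between frequencies are measured on the circle.

**Estimating functions.** For a trial value $\vartheta$, undo the modulation and take logarithms:

$$
Q_{k,b}(\vartheta)=\big\|w_kY/A_\vartheta(\cdot/T,\lambda_b)\big\|_b^2,\qquad L_{k,b}(\vartheta)=\log\{Q_{k,b}(\vartheta)+1/j\}.
$$

With $c_{k,b}=\psi(u_k,\lambda_b)-j^{-1}\sum_l\psi(u_l,\lambda_b)$, let

$$
\xi_{j,r}(\vartheta)=v\sum_{I_b\subset O_r}\sum_kc_{k,b}L_{k,b}(\vartheta),\qquad
\Psi_j=\sum_r\xi_{j,r},\qquad \widehat V_j=T\sum_r\xi_{j,r}\xi_{j,r}'.
$$

At $\vartheta=\theta$, the law of $L_{k,b}$ is almost free of $k$. Since $\sum_kc_{k,b}=0$, the function $\Psi_j(\theta)$ is then almost centered, whatever $F$ may be.

**The estimator.** Let $U$ be uniform on $[1,2]$ and independent of the data; its role is to break near ties. Let $\hat\jmath(\vartheta)$ minimize $\|\widehat V_j(\vartheta)-\Gamma\|+U/j$ over $j$. Given a closed ball $\Theta\subset\mathbb R^p$, define

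$$
\tilde\theta=\arg\min_\Theta|\Psi_J|,\qquad \hat\theta=\arg\min_\Theta|\Psi_{\hat\jmath(\tilde\theta)}|.
$$

The confidence region is

$$
\mathcal C_T=\big\{\vartheta\in\Theta:\ |\Psi_J(\vartheta)|\le T^{-1/3},\ S(\vartheta)\le\chi^2_{p,1-\alpha}\big\},
$$

where $S=T\Psi_j'(\widehat V_j+I/\log T)^{-1}\Psi_j$ is evaluated at $\vartheta$ and $j=\hat\jmath(\vartheta)$.

### 2.3. Assumptions

The letter $K$ denotes a constant that may change between occurrences. The norm $\|\cdot\|_{C^7}$ refers to the variable $u\in[0,1]$.

**A1.** For $0<\lambda<\omega\le\pi$,
$$\|a(\cdot,\lambda)\|_{C^7}\le K\Lambda(\lambda),\qquad \|a(\cdot,\lambda)-a(\cdot,\omega)\|_{C^7}\le K(\omega-\lambda)/\lambda.$$

**A2.** $\int_0^1\psi(u,\lambda)\,du=0$ for every $\lambda$, and $\Gamma$ is positive definite.

**A3.** The true $\theta$ lies in a fixed compact subset of the interior of $\Theta$, and
$$\|\mu\|_{C^7}^2+\int\|A_\theta(\cdot,\lambda)\|_{C^7}^2\,dF(\lambda)\le M.$$

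We assume A1 and A2 throughout, and write $\mathcal P(M)$ for the set of all $(\theta,\mu,F)$ satisfying A3. The first part of A2 is a normalization, since time averages can be absorbed into $F$. It gives $\sup_u|A_\theta|\ge1$, so $F$ has mass at most $M$. When $\theta=0$ and $\mu=0$, A3 says only that $\operatorname{Var}X_t\le M$.

**Example 2.1.** In (2), the components of $a$ have the form $-\varphi(u)\log(1-e^{-i\lambda})$ or $\varphi(u)$. A1 and A2 hold if the basis functions $\varphi$ of each type are $C^7$, linearly independent and of mean zero. For a $C^7$ trend and $X$ with density $O(|\lambda|^{-2d_0})$, the bound in A3 is finite whenever $d_0+\max\delta<1/2$. Components $\varphi(u)e^{-in\lambda}$ may be added. They give a time-varying version of the exponential model of Bloomfield (1973).

### 2.4. Main results

Given a function $\nu$ with $\nu(0+)=0$, let $\mathcal P(M,\nu)$ be the part of $\mathcal P(M)$ on which $\operatorname{Leb}\{g<x\}\le\nu(x)$ for all $x>0$. This class imposes no smoothness on $g$ and allows singular parts.

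**Theorem 2.1 (Uniform rate).** *If $j_0$ is large enough, depending on the class $\mathcal P(M,\nu)$, then*

$$
\lim_{C\to\infty}\limsup_{T\to\infty}\sup_{\mathcal P(M,\nu)}P\big(\sqrt T\,|\hat\theta-\theta|>C\big)=0.
$$

**Theorem 2.2 (Normality).** *Let $F$ be any spectral measure with $g>0$ almost everywhere, and let $j_0\ge5$ be arbitrary. Along every sequence $(\theta_T,\mu_T,F)\in\mathcal P(M)$,*

$$
\sqrt T(\hat\theta-\theta_T)\to N(0,\Gamma^{-1})\quad\text{in distribution.}
$$

The next result shows that knowing $F$ would not help. A *loss* is a bounded continuous function $l\ge0$ whose sublevel sets are convex and symmetric about zero.

**Theorem 2.3 (Efficiency).** *Let $\mu=0$ and $dF=g\,d\lambda$ be known, with $g>0$ almost everywhere and $\int\sup_u|A_\theta|^2|\lambda|^{-\epsilon}g\,d\lambda<\infty$ for some $\epsilon>0$. Suppose that, at $\theta$, the eigenvalues of the covariance matrix of $(Y_1,\dots,Y_T)$ are bounded away from zero uniformly in $T$. Then, for every sequence of estimators $\check\theta$ and every loss,*

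$$
\lim_{C\to\infty}\liminf_{T\to\infty}\sup_{|\vartheta-\theta|\le C/\sqrt T}E_\vartheta\,l\big(\sqrt T(\check\theta-\vartheta)\big)\ge E\,l\big(N(0,\Gamma^{-1})\big).
$$

*For $\theta$ interior to $\Theta$, the estimator $\hat\theta$ attains equality.*

**Remark 2.1.** The eigenvalue condition is immediate if $\theta=0$ and $\inf g>0$. Lemma 4 verifies it for model (2) with local memory in $(0,1/2)$. The efficiency argument of Palma and Olea (2010) rests on the variance of the Whittle score, whereas Theorem 2.3 concerns all estimators.

**Theorem 2.4 (Confidence regions).** *For every $M$,*

$$
\liminf_{T\to\infty}\inf_{\mathcal P(M)}P(\theta\in\mathcal C_T)\ge1-\alpha .
$$

*Let $\mathcal E(x)=\{\vartheta:T(\vartheta-\hat\theta)'\Gamma(\vartheta-\hat\theta)\le x\chi^2_{p,1-\alpha}\}$. Under the conditions of Theorem 2.2, for each $\eta\in(0,1)$,*

$$
P\big\{\mathcal E(1-\eta)\subset\mathcal C_T\subset\mathcal E(1+\eta)\big\}\to1.
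$$

The coverage statement needs no positivity. It includes band-limited and purely discrete spectra.

### 2.5. Illustrations

**Example 2.2.** In (2), let $\delta=\sum_{i\le n}\theta_i\varphi_i$. The corresponding block of $\Gamma$ is $(\pi^2/6)(\int\varphi_i\varphi_l)_{i,l}$, and it is orthogonal to the block for $\sigma$. Under Theorem 2.2,

$$
T\int_0^1(\hat\delta-\delta)^2\,du\to\frac6{\pi^2}\chi_n^2\quad\text{in distribution.}
$$

Thus the constant $6/\pi^2$ per parameter in Theorem 2.4 of Palma and Olea (2010) does not depend on having a model for $X$.

**Example 2.3.** If the local memory is $\alpha_0+\alpha_1u$, then $\sqrt T(\hat\alpha_1-\alpha_1)\to N(0,72/\pi^2)$. For $T=512$ and $T=1024$ this gives the standard deviations $0.119$ and $0.084$. These are the theoretical values tabulated by Palma and Olea for a correctly specified moving average of order one.

## 3. Proofs

Below, $\ell$ denotes any deterministic quantity bounded by $K\log^KT$. "With high probability" means with probability tending to one, uniformly over the class in question. Put $\Lambda_b=\Lambda(\lambda_b)$. For retained cells, A1 gives $|c_{k,b}|\le K\Lambda_b$ and $\|A_\vartheta(\cdot,\lambda_b)^{\pm1}\|_{C^7}\le e^{K\Lambda_b}\le\ell$ on bounded sets of $\vartheta$. We often use that

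$$
x\mapsto\log(x^2+1/j)\quad\text{is Lipschitz with constant }\sqrt j. \tag{3}
$$

Let $X^r_t=\int_{O_r}e^{i\lambda t}\,dZ(\lambda)$. The bands are disjoint subsets of $(0,\pi)$, so the $X^r$ are independent, stationary, circularly symmetric complex Gaussian processes. For $I_b\subset O_r$ put

$$
Q^*_{k,b}=\|w_kX^r\|_b^2,\qquad L^*_{k,b}=\log(Q^*_{k,b}+1/j),
$$

and define $\xi^*_{j,r}$ and $\Psi_j^*$ from $L^*$ as before. The law of $L^*_{k,b}$ does not depend on $k$. Hence **the vectors $\xi^*_{j,r}$ are independent over $r$ and exactly centered, for every $F$.**

Let $V_j=T\operatorname{Var}\Psi_j^*$, and let $j^*$ minimize $\|V_j-\Gamma\|+U/j$. The index $j^*$ is independent of the data. Finally, put $\rho_b(\lambda)=\|w_ke^{i\lambda\cdot}\|_b^2$, which does not depend on $k$.

### 3.1. Propositions

**Proposition 1.** *Uniformly over $\mathcal P(M)$ and $j$,*

$$
v\sum_{k,b}E\Big(\sqrt{Q_{k,b}(\theta)}-\sqrt{Q^*_{k,b}}\Big)^2\le T^{-3/2}\ell .
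$$

*Proof.* Let $I_b\subset O_r$. The sequence $w_kY/A_\theta(\cdot/T,\lambda_b)-w_kX^r$ equals

$$
\frac{\mu(\cdot/T)\,w_k}{A_\theta(\cdot/T,\lambda_b)}+\int\Big\{\frac{A_\theta(\cdot/T,\lambda)}{A_\theta(\cdot/T,\lambda_b)}-1_{O_r}(\lambda)\Big\}w_ke^{i\lambda\cdot}\,dZ(\lambda).
$$

For $\lambda\in O_r$, the function in braces has $C^7$ norm at most $T^{-3/4}\ell$, by A1. For other $\lambda$, its norm is at most $\ell\|A_\theta(\cdot,\lambda)\|_{C^7}$, and Lemma 1(b) gives

$$
\rho_b(\lambda)\le K\kappa_b(\lambda)/\Delta\le T\cdot T^{-10/4}\ell=T^{-3/2}\ell. \tag{4}
$$

The case $\lambda=0$ of (4) covers the trend. By Lemma 1 and the orthogonality of the increments of $Z$, the expected squared $b$-norm of the sequence is at most

$$
T^{-3/2}\ell\Big(M+\Delta^{-1}\int\kappa_b\,dF\Big).
$$

Now sum, using $v\sum_{k,b}1\le1$ and $\sum_b\kappa_b\le K$. ∎

**Proposition 2.** *Let $s_{k,b}=Q_{k,b}/(Q_{k,b}+1/j)$.*

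*(a) For every $\vartheta$, $\ |\nabla L_{k,b}(\vartheta)+s_{k,b}(\vartheta)\psi(u_k,\lambda_b)|\le K\Lambda_b/j$.*

*(b) On $\mathcal P(M,\nu)$ there are constants $\tau_j\to0$ such that, for each $\eta>0$, with high probability*

$$
\sup_\Theta\|\nabla\Psi_j+\Gamma\|\le\tau_j+\eta\qquad\text{for all }j_0\le j\le J .
$$

*Proof.* With $y=w_kY/A_\vartheta(\cdot/T,\lambda_b)$ we have $\nabla Q_{k,b}=-2\operatorname{Re}\langle a(\cdot/T,\lambda_b)y,y\rangle_b$. By Lemma 1(a), replacing $a(\cdot/T,\lambda_b)$ by $a(u_k,\lambda_b)$ changes this by at most $K\Lambda_bQ_{k,b}/j$. This proves (a).

The retained cells miss a subset of $(0,\pi)$ of measure $o(1)$. Hence A1 and A2 give, uniformly in $j$,

$$
v\sum_{k,b}c_{k,b}\psi(u_k,\lambda_b)'=v\sum_{k,b}c_{k,b}c_{k,b}'=\Gamma+O(1/j)+o(1). \tag{5}
$$

By (a), it remains to bound $v\sum\Lambda_b^2(1-s_{k,b}(\vartheta))$. Lemma 1(a) gives $Q_{k,b}(\theta)\le e^{K\Lambda_b}Q_{k,b}(\vartheta)$ on $\Theta$, so this sum is at most

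$$
v\sum_{k,b}\frac{\Lambda_b^2}{1+je^{-K\Lambda_b}Q_{k,b}(\theta)}.
$$

Each fraction is an $\ell$-Lipschitz function of $\sqrt{Q_{k,b}(\theta)}$. By Proposition 1, replacing $Q(\theta)$ by $Q^*$ causes an error of mean at most $T^{-3/4}\ell$. The resulting sum consists of $O(T^{3/4})$ independent band contributions, each at most $T^{-3/4}\ell$. It is therefore within $o(1)$ of its mean, for all $j$ at once, with high probability.

To bound that mean, let $g_b$ be the average of $g$ over $I_b^0$. Lemma 1(b) gives $EQ^*_{k,b}\ge g_b/K$. If $g_b\ge j^{-1/4}/2$ and $e^{K\Lambda_b}\le j^{1/4}$, then Lemma 2 yields

$$
E(1+j^{3/4}Q^*_{k,b})^{-1}\le P(Q^*_{k,b}\le j^{-1/4}EQ^*_{k,b})+Kj^{-1/4}\le Kj^{-1/4}.
$$

If $g_b<j^{-1/4}/2$, then $g<j^{-1/4}$ on at least half of the core. The remaining cells thus have total length at most $K\nu(j^{-1/4})+Kj^{-1/K}$. Since $\Lambda^2$ is integrable, their contribution tends to zero as $j\to\infty$. ∎

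**Proposition 3.** *On $\mathcal P(M)$, the following hold with high probability, for all $j$ and all $\vartheta$ with $|\vartheta-\theta|\le T^{-1/3}\log T$:*

$$
|\Psi_j(\theta)-\Psi_j^*|\le T^{-2/3},\quad |\Psi_j(\theta)|\le\tfrac12T^{-1/3},\quad
\|\widehat V_j(\vartheta)-V_j\|\le T^{-1/13},\quad \hat\jmath(\vartheta)=j^*.
$$

*Moreover, put $V_j^+=V_j+I/\log T$. Along any deterministic sequence of parameters and resolutions for which $(V_j^+)^{-1/2}V_j(V_j^+)^{-1/2}\to C$,*

$$
(V_j^+)^{-1/2}\sqrt T\,\Psi_j^*\to N(0,C). \tag{6}
$$

*Proof.* Since $EQ^*_{k,b}\le KT$, Markov's inequality gives $E(L^*_{k,b})^4\le\ell$. The weights $v$ in one band sum to at most $T^{-3/4}$. Hence $\zeta_r=\sqrt T\xi^*_{j,r}$ satisfies $E|\zeta_r|^4\le T^{-1}\ell$, and

$$
\sum_rE|\zeta_r|^2\le T^{1/4}\ell,\qquad \sum_rE|\zeta_r|^4\le T^{-1/4}\ell. \tag{7}
$$

The second bound and Lyapunov's theorem give (6). The same bound gives $E\|\sum_r\zeta_r\zeta_r'-V_j\|^2\le T^{-1/4}\ell$.

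Proposition 1, (3) and the Cauchy–Schwarz inequality give

$$
E|\Psi_j(\theta)-\Psi_j^*|^2\le T^{-3/2}\ell,\qquad
\sum_rE|\sqrt T\xi_{j,r}(\theta)-\zeta_r|^2\le T^{-5/4}\ell .
$$

Together with $E|\Psi_j^*|^2\le T^{-3/4}\ell$, this proves the first two assertions, since there are at most $\log T$ resolutions.

By Proposition 2(a),

$$
T\sum_r|\xi_{j,r}(\vartheta)-\xi_{j,r}(\theta)|^2\le T^{1/4}\ell\,|\vartheta-\theta|^2\le T^{-5/12}\ell .
$$

Using (7) and Cauchy–Schwarz again, the supremum over $\vartheta$ of $\|\widehat V_j(\vartheta)-\sum_r\zeta_r\zeta_r'\|$ has mean at most $T^{-1/12}\ell$. This proves the third assertion.

For $i\ne j$, the difference between the two criteria defining $j^*$ is an affine function of $U$ with slope at least $J^{-2}$ in absolute value. The probability that some pair of criteria differs by at most $2T^{-1/13}$ is thus at most $4J^4T^{-1/13}$. Outside this event, the third assertion implies the fourth. ∎

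The next proposition is the step that removes all regularity of the spectrum.

**Proposition 4.** *(a) For fixed $j$ and all large $T$, $\|V_j\|\le K_j$ for every $F$ of mass at most $M$.*

*(b) If $F$ is fixed and $g>0$ almost everywhere, then $\lim_{j\to\infty}\limsup_{T\to\infty}\|V_j-\Gamma\|=0$.*

*Proof.* Fix $j$. If $\lambda\in I_b$ and the cells $I_b$, $I_{b+d}$ are retained and lie in the same band, put

$$
D_d(\lambda)=\frac mj\sum_{k,l}c_{k,b}c_{l,b+d}'\operatorname{cov}(L^*_{k,b},L^*_{l,b+d}).
$$

Otherwise put $D_d(\lambda)=0$. By the independence of the bands,

$$
V_j=\frac T{jN}\,\frac1{2\pi}\sum_{d\in\mathbb Z}\int_0^\pi D_d(\lambda)\,d\lambda. \tag{8}
$$

(a) Let $H(\lambda)=\sup_{x>0}F([\lambda-x,\lambda+x])/x$. The maximal inequality states that $\operatorname{Leb}\{H>y\}\le KM/y$ (Rudin, 1987, Chapter 7). Thus $\sqrt H$ is bounded in $L^q$ for each $q<2$, and $\log^+H$ is bounded in every $L^q$, uniformly in $F$.

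For $\lambda\in I_b$, Lemma 1(b) gives

$$
\rho_b(\omega)\le K\Delta^{-1}(1+|\omega-\lambda|/\Delta)^{-10}. \tag{9}
$$

Summing over dyadic rings, we obtain

$$
\int_{|\omega-\lambda|\ge x\Delta}\rho_b\,dF\le KH(\lambda)(1+x)^{-9},\qquad x\ge0. \tag{10}
$$

In particular $EQ^*_{k,b}\le KH(\lambda)$, so $L^*_{k,b}$ has $L^2$ norm at most $K_j(1+\log^+H(\lambda))$.

Let $d\ne0$. Recompute $L^*_{k,b}$ from the part of $X^r$ with frequencies within $|d|\Delta/2$ of $\lambda_b$. Recompute $L^*_{l,b+d}$ in the same way around $\lambda_{b+d}$. The new variables are independent and obey the same $L^2$ bounds. By (3) and (10), they differ from the old ones in $L^2$ by at most $K_j\sqrt{H_1}|d|^{-9/2}$ and $K_j\sqrt{H_2}|d|^{-9/2}$, where $H_1=H(\lambda)$ and $H_2=H(\lambda+d\Delta)$. Therefore

$$
|\operatorname{cov}(L^*_{k,b},L^*_{l,b+d})|\le K_j|d|^{-9/2}\big\{\sqrt{H_1}(1+\log^+H_2)+\sqrt{H_2}(1+\log^+H_1)\big\}.
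$$

Since $\Lambda$ lies in every $L^q$, Hölder's inequality gives, for all $d$,

$$
\|D_d\|_{L^{3/2}(0,\pi)}\le K_j(1+|d|)^{-4}. \tag{11}
$$

Part (a) follows from (8).

(b) Almost every $\lambda$ is a Lebesgue point of $F$, meaning that the measure $|F-g(\lambda)\operatorname{Leb}|$ gives mass $o(x)$ to $[\lambda-x,\lambda+x]$ as $x\to0$ (Rudin, 1987, Chapter 7). Fix such a point and fix $d$, and consider those $T$ for which $D_d(\lambda)$ is given by the formula above.

On an enlarged probability space, write $dZ=\sqrt g\,dW+dZ_s$ on $O_r$. Here $W$ is complex Gaussian white noise on the circle, and $Z_s$ is independent of $W$ and carries the singular part of $F$. The variables $\varepsilon_t=(2\pi)^{-1/2}\int e^{i\omega t}dW(\omega)$ are independent standard complex normal. For $n\in\{b,b+d\}$, the inequality $(\sqrt x-\sqrt y)^2\le|x-y|$ gives

$$
E\big\|w_k\big(X^r-\sqrt{2\pi g(\lambda)}\,\varepsilon\big)\big\|_n^2
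\le\int\rho_n\,d|F-g(\lambda)\operatorname{Leb}|+g(\lambda)\int_{O_r^c}\rho_n\,d\omega .
$$

The first term tends to zero by (9), and the second by (4).

By (3), we may therefore replace $L^*$ in $D_d(\lambda)$ by the variables $L^\circ(g(\lambda))$ of Lemma 3, with an error $o(1)$. These variables are independent across blocks. Thus $D_d-D_d^\circ\to0$ almost everywhere, where

$$
D_d^\circ(\lambda)=\frac1j\sum_kc_{k,b}c_{k,b+d}'\;m\gamma_d(g(\lambda)),
$$

again set to zero when the two cells are not retained in a common band.

By Lemma 3 and $\sqrt g\in L^2$, the functions $D^\circ_d$ also satisfy (11). Uniform integrability now allows us to replace $D_d$ by $D_d^\circ$ in (8), with an error $o(1)$ as $T\to\infty$.

Lemma 3 shows that the terms with $d\neq0$ then contribute $O(j^{-3})$. It also shows that $m\gamma_0(g(\lambda))$ is bounded and tends to $1$ as $j\to\infty$, uniformly in $N$, wherever $g(\lambda)>0$. Dominated convergence and (5) complete the proof. ∎

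### 3.2. Proofs of the theorems

We first record a deterministic fact. Suppose that

$$
\sup_\Theta\|\Gamma^{-1}\nabla\Psi_j+I\|\le\eta\le\tfrac12 \tag{12}
$$

and that $\Psi_j(\theta)$ is sufficiently small. The map $\vartheta\mapsto\vartheta+\Gamma^{-1}\Psi_j(\vartheta)$ is then a contraction on $\Theta$. It preserves the ball of radius $2|\Gamma^{-1}\Psi_j(\theta)|$ about $\theta$. Hence $\Psi_j$ has a unique zero $\theta^{(j)}$ in $\Theta$, and

$$
|\theta^{(j)}-\theta-\Gamma^{-1}\Psi_j(\theta)|\le2\eta\,|\Gamma^{-1}\Psi_j(\theta)|. \tag{13}
$$

**Proof of Theorem 2.1.** Take $j_0$ so large that $\tau_j\|\Gamma^{-1}\|\le1/4$ for $j\ge j_0$. By Proposition 2, (12) holds for all $j$ with high probability. Proposition 3 and (13) then give $|\tilde\theta-\theta|\le KT^{-1/3}$. Consequently $\hat\jmath(\tilde\theta)=j^*$ and

$$
|\hat\theta-\theta|\le K|\Psi^*_{j^*}|+KT^{-2/3}.
$$

By the definition of $j^*$ and Proposition 4(a),

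$$
\|V_{j^*}-\Gamma\|\le\|V_{j_0}-\Gamma\|+2/j_0\le K.
$$

Apply Chebyshev's inequality conditionally on $U$. ∎

**Proof of Theorem 2.2.** The parameters lie in $\mathcal P(M,\nu)$ with $\nu(x)=\operatorname{Leb}\{g<x\}$. Since $\tau_J\to0$, we again have $|\tilde\theta-\theta_T|\le KT^{-1/3}$ and $\hat\jmath(\tilde\theta)=j^*$ with high probability. For each fixed $j\ge j_0$ and large $T$,

$$
\|V_{j^*}-\Gamma\|+1/j^*\le\|V_j-\Gamma\|+2/j .
$$

Proposition 4(b) therefore gives $j^*\to\infty$ and $V_{j^*}\to\Gamma$, uniformly in $U$. By Proposition 2, (12) holds at $j^*$ with $\eta=o_P(1)$. Applying (6) conditionally on $U$ gives $\sqrt T\Psi^*_{j^*}\to N(0,\Gamma)$. Proposition 3 and (13) finish the proof. ∎

**Proof of Theorem 2.3.** For a function $f(u,\lambda)$, let $\operatorname{Op}(f)$ be the matrix with entries

$$
\frac1{2\pi}\int f(t/T,\lambda)e^{i\lambda(t-s)}d\lambda,\qquad 1\le t\le T,\ s\in\mathbb Z .
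$$

Its squared Hilbert–Schmidt norm is $(2\pi)^{-1}\sum_t\int|f(t/T,\lambda)|^2d\lambda$. Put $G=\sqrt{2\pi g}\,A_\theta$. At $\theta+z/\sqrt T$, the sample has the law of $\mathsf G_z\varepsilon$, where $\mathsf G_z=\operatorname{Op}(Ge^{z'a/\sqrt T})$ and $\varepsilon$ is now real standard white noise.

Fix $\eta>0$. By A1 and the integrability assumption, we can cut $a$ off near $\lambda=0$ and take a Fejér mean to obtain a trigonometric polynomial $q(u,\lambda)$ with

$$
\sup_u\int|a-q|^2(1+|G|^2)\,d\lambda\le\eta^2 .
$$

Its coefficients are real and continuous in $u$. Let $\mathsf R_z$ be the band matrix on $\mathbb Z^2$ that agrees with $\operatorname{Op}(z'q)$ on $\{1,\dots,T\}^2$ and vanishes elsewhere.

The set $\{G(u,\cdot)\}$ is compact in $L^2$, so its Fourier coefficients have uniformly small tails. It follows that the rows of $\mathsf G_0\mathsf R_z-\operatorname{Op}(Gz'q)$ are bounded in $\ell^2$ and tend to zero uniformly when $t/T$ stays in a compact subset of $(0,1)$. Expanding the exponential and using dominated convergence, we conclude that

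$$
\mathsf E=\mathsf G_z-\mathsf G_0(I+\mathsf R_z/\sqrt T)\quad\text{satisfies}\quad\limsup_T\|\mathsf E\|_{HS}\le K\eta|z| .
$$

Let $\Sigma$ be the covariance matrix of $\mathsf G_0(I+\mathsf R_z/\sqrt T)\varepsilon$. Its eigenvalues are bounded away from zero, since $\mathsf R_z$ has bounded operator norm. Hence

$$
\|\Sigma^{-1/2}\mathsf G_z\mathsf G_z'\Sigma^{-1/2}-I\|_{HS}\le K\|\mathsf E\|_{HS}+K\|\mathsf E\|_{HS}^2 .
$$

So, up to a total variation error $O(\eta)$, the sample is a fixed function of $(I+\mathsf R_z/\sqrt T)\varepsilon$.

In the experiment that observes this last sequence, the log-likelihood ratio of $z$ against $0$ is, under $z=0$,

$$
T^{-1/2}(\varepsilon'\mathsf R_z\varepsilon-\operatorname{tr}\mathsf R_z)-(4T)^{-1}\|\mathsf R_z+\mathsf R_z'\|_{HS}^2+o_P(1).
$$

The first term is linear in $z$. It is asymptotically normal because $\mathsf R_z$ has bounded operator norm, and its variance tends to $(4\pi)^{-1}\iint(2\operatorname{Re}z'q)^2$. Letting $\eta\to0$ slowly with $T$, we obtain a locally asymptotically normal experiment with information $\Gamma$, from which the sample can be reproduced with error $o(1)$ for each $z$.

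The local asymptotic minimax theorem (Hájek, 1972; van der Vaart and Wellner, 1996, Theorem 3.11.5) states that in such an experiment the supremum, over finite sets of $z$, of the lower limit of the maximal risk is at least $E\,l(N(0,\Gamma^{-1}))$. This gives the inequality. The integrability assumption implies A3 near $\theta$ for some $M$, so Theorem 2.2 gives equality for $\hat\theta$. ∎

**Proof of Theorem 2.4.** By Proposition 3, with high probability $|\Psi_J(\theta)|\le T^{-1/3}$, and

$$
S(\theta)^{1/2}=(1+o_P(1))\,\big|(V_{j^*}^+)^{-1/2}\sqrt T\Psi^*_{j^*}\big|+o_P(1)
$$

uniformly over $\mathcal P(M)$. Take any sequence of parameters and values of $U$. By (6), every subsequence has a further subsequence along which the vector on the right tends to $N(0,C)$ with $C\le I$. The squared norm of this limit is stochastically at most $\chi^2_p$. This proves the coverage statement.

Under the conditions of Theorem 2.2, (12) holds at $J$ with high probability. The constraint $|\Psi_J(\vartheta)|\le T^{-1/3}$ then confines $\vartheta$ to a ball of radius $KT^{-1/3}$ about $\theta_T$, and it is satisfied throughout $\mathcal E(2)$. On this ball, uniformly,

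$$
\hat\jmath(\vartheta)=j^*,\qquad \widehat V_{j^*}(\vartheta)=\Gamma+o_P(1),\qquad \Psi_{j^*}(\vartheta)=-(\Gamma+o_P(1))(\vartheta-\hat\theta).
$$

Thus $S(\vartheta)=(1+o_P(1))\,T(\vartheta-\hat\theta)'\Gamma(\vartheta-\hat\theta)$, and both inclusions follow. ∎

## 4. Final remarks

The time variation of a Gaussian locally stationary process can be estimated efficiently with no model, and no regularity, for its time-invariant spectral factor. The results have the following limits.

- The average memory $d_0$ is a feature of $F$ and is not estimated. Uniform estimation of that parameter requires restrictions on the spectrum (Pötscher, 2002).
- The time variation is parametric and log-linear, and $X$ is Gaussian.
- The lower bound is proved under the hypotheses of Theorem 2.3, not for every $F$ covered by Theorem 2.2.
- The results are asymptotic. The tuning was chosen to keep the proofs short and is not meant for realistic sample sizes. No simulations were run.

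## Appendix

**Lemma 1.** *The following bounds hold uniformly in $j$, $k$, $b$ and $N\ge j^4$.*

*(a) If $y$ vanishes outside block $k$ and $f\in C^7[0,1]$, then*

$$
\|f(\cdot/T)y\|_b\le K\|f\|_{C^7}\|y\|_b,\qquad
\|\{f(\cdot/T)-f(u_k)\}y\|_b\le Kj^{-1}\|f\|_{C^7}\|y\|_b .
$$

*(b) $\rho_b\le K\kappa_b/\Delta$ everywhere, and $\rho_b\ge1/(K\Delta)$ on $I_b^0$.*

*Proof.* The triangle inequality gives Peetre's inequality

$$
\kappa_b(\omega+\eta)\le(1+N|\eta|/j)^{10}\kappa_b(\omega).
$$

Multiplying $y_t$ by $e^{ixt/N}$ therefore increases $\|y\|_b$ by a factor of at most $(1+|x|)^5$.

Rescale the block to $[0,1]$. The two multipliers in (a) then have $C^7$ norms at most $\|f\|_{C^7}$ and $K\|f\|_{C^7}/j$. Extend each to a function supported in $[-1,2]$ with comparable norm. Its Fourier transform is at most $K(1+|x|)^{-7}$ times that norm. Fourier inversion and Minkowski's inequality prove (a).

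For (b), let $\hat w(\eta)=\sum_tw_k(t)e^{-i\eta t}$. Peetre's inequality gives

$$
\rho_b(\lambda)\le\frac{\kappa_b(\lambda)}{2\pi m}\int_{-\pi}^{\pi}(1+N|\eta|/j)^{10}|\hat w(\eta)|^2d\eta .
$$

The fifth differences of $w_k$ are $O((j/N)^5)$, so the integral is $O(N)$ by Parseval's identity. For the lower bound, note that $|\hat w(\eta)|\ge N/K$ and $\kappa_b(\lambda+\eta)\ge2^{-10}$ when $|\eta|\le1/N$ and $\lambda\in I_b^0$. ∎

**Lemma 2.** *Let $Q$ be the squared norm of a centered circularly symmetric complex Gaussian vector, with $EQ=1$. Then $P(Q\le x)\le ex$, and all moments of $\log Q$ are bounded by absolute constants.*

*Proof.* Write $Q=\sum\beta_iE_i$, with independent standard exponential variables $E_i$ and $\sum\beta_i=1$. Then

$$
P(Q\le x)\le e\,Ee^{-Q/x}=e\prod_i(1+\beta_i/x)^{-1}\le ex.
$$

The upper tail satisfies $P(Q>x)\le1/x$. ∎

**Lemma 3.** *Let $\varepsilon_t$ be independent standard complex normal variables. For $x\ge0$ put*

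$$
L^\circ_{k,b}(x)=\log(2\pi x\|w_k\varepsilon\|_b^2+1/j),\qquad \gamma_d(x)=\operatorname{cov}(L^\circ_{k,b}(x),L^\circ_{k,b+d}(x)).
$$

*Uniformly in $N\ge j^4$, we have $m\gamma_0(x)\le K$, and $m\gamma_0(x)\to1$ as $j\to\infty$ for each $x>0$. If $0<|d|\Delta\le\pi$, then $m|\gamma_d(x)|\le K\sqrt x\,j^{-3}|d|^{-4}$.*

*Proof.* Let $\check\kappa(t)=(2\pi)^{-1}\int\kappa_b(\omega)e^{i\omega t}d\omega$. We have $Q^\circ=\|w_k\varepsilon\|_b^2=m^{-1}\sum\beta_iE_i$, where the $\beta_i\in[0,1]$ are the eigenvalues of the matrix with entries $w_k(s)\check\kappa(s-t)w_k(t)$.

Both $\check\kappa(0)$ and $\sum_t|\check\kappa(t)|^2$ equal $(m/N)(1+O(1/j))$. Since $\kappa_b$ has total variation at most $2$, we also have $|\check\kappa(t)|\le1/|t|$. For $|s|\le N/j$,

$$
\sum_tw_k(t)^2w_k(t+s)^2=N(1+O(1/j)),
$$

while larger lags contribute $O(j)$ to $\sum\beta_i^2$. Hence $\sum\beta_i$ and $\sum\beta_i^2$ both equal $m(1+O(1/j))$.

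Put $R=Q^\circ/EQ^\circ$. Then $m\operatorname{Var}R\to1$, and Rosenthal's inequality gives $E(R-1)^8\le Km^{-4}$. On $\{R\ge1/2\}$ use Taylor's formula. On its complement, which has probability at most $Km^{-4}$, use Lemma 2 and Cauchy–Schwarz. This yields

$$
E(\log R-R+1)^2\le Km^{-2},\qquad E\log^4R\le Km^{-2}.
$$

Thus $m\operatorname{Var}\log R\to1$, and $m\log^2R$ is uniformly integrable. As a function of $\log R$, the variable $L^\circ(x)$ has slope in $[0,1]$. For $x>0$ this slope tends to $1$ locally uniformly as $j\to\infty$. Both claims on $\gamma_0$ follow.

For $d\ne0$, recompute each of the two variables from the frequencies within $|d|\Delta/2$ of its own midpoint. The results are independent. The discarded frequencies are at distance at least $|d|j^2/N$ from the core, so by Lemma 1(b) they contribute at most $Kj^{-11}|d|^{-9}$ to $EQ^\circ$. By (3), each variable changes in $L^2$ by at most $\eta=K\sqrt x\,j^{-5}|d|^{-9/2}$. Therefore

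$$
|\gamma_d|\le\min\big(\gamma_0,\ 2\eta\sqrt{\gamma_0}+\eta^2\big)\le3\eta\sqrt{\gamma_0}.
$$

Since $\gamma_0\le K/m$ and $m=j^3$, the last claim follows. ∎

**Lemma 4.** *In model (2), let $X=(1-B)^{-d_0}X^0$, where $X^0$ has a spectral density bounded away from zero. Suppose that $d(u)=d_0+\delta(u)\in(0,1/2)$ for all $u\in[0,1]$. Then the eigenvalues of the covariance matrix of the sample are bounded away from zero uniformly in $T$.*

*Proof.* Comparing spectral densities and dividing by $\sigma$, we may assume that $X^0$ is standard white noise and $\sigma=1$. Let $\pi_n(d)$ be the coefficients of $(1-z)^{d}$, put $d_t=d(t/T)$, and consider the lower triangular $T\times T$ matrices

$$
\mathsf L=(\pi_{t-s}(-d_t))_{t\ge s},\qquad \mathsf P=(\pi_{t-s}(d_s))_{t\ge s}.
$$

The covariance matrix dominates $\mathsf L\mathsf L'$. Also $\|\mathsf P\|\le\sum_n\sup_u|\pi_n(d(u))|<\infty$, because $\min d>0$.

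The diagonal entries of $\mathsf P\mathsf L$ equal $1$. For $t>s$ put $f_i(d)=\pi_{t-i}(d)\pi_{i-s}(-d)$. Since $\sum_{i=s}^tf_i(d)=0$ for each $d$,

$$
(\mathsf P\mathsf L)_{ts}=\sum_{s\le i<t}\{f_i(d_i)-f_i(d_t)\}.
$$

Let $n=t-s+1$ and $x=(t-i)/n$. The Gamma function formula for $\pi_n$ gives, uniformly over the range of $d(\cdot)$,

$$
|f_i'(d)|\le Kn^{-2}x^{-1-d}(1-x)^{d-1}\Big(1+\Big|\log\frac x{1-x}\Big|\Big).
$$

Moreover $|d_i-d_t|\le Knx/T$. The sum is therefore bounded by $K/T$ times a Riemann sum of a function with integrable power singularities at $0$ and $1$. Hence $\mathsf P\mathsf L-I$ is strictly lower triangular with entries $O(1/T)$. The discrete Gronwall inequality gives $\|(\mathsf P\mathsf L)^{-1}\|\le K$, and so $\|\mathsf L^{-1}\|\le K$. ∎
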